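\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\setenumerate{label=$(\roman*)$,itemsep=3pt,topsep=3pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{problem}[theorem]{Open Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}

\title[Trace class perturbations and strong ratio limits]{Trace class perturbations and strong ratio limits for birth--death chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
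In this paper we settle the conjecture of van Doorn and Schrijner on the strong ratio limit property of birth--death chains. The conjecture amounts to saying that the property fails exactly when the holding probabilities form a trace class perturbation of the generator. We prove it, together with its quantitative form due to van Doorn and Szwarc, whenever the normalized return probabilities satisfy $\sum_n \log n/(n|\log P_{00}(2n)|)=\infty$. For every monotone decay rate violating this condition we construct a counterexample. We also disprove a related conjecture of Fraas, Krej\v{c}i\v{r}\'ik, and Pinchover on compactly supported perturbations of heat kernels, and find the exact condition under which it holds for nonnegative perturbations of Schr\"odinger operators.
\end{abstract}

\maketitle

\section{Introduction}

A birth--death chain on $\N_0$ moves from $j$ to $j+1$, moves to $j-1$, or holds at $j$, with probabilities $p_j$, $q_j$, and $r_j$. It has the \emph{strong ratio limit property} if its $n$-step transition probabilities admit finite limits
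\begin{align*}
\lim_{n\to\infty}\frac{P_{ij}(n)}{P_{00}(n)},\qquad i,j\in\N_0.
\end{align*}
When all $r_j$ vanish, parity rules this out. The question of how much holding is needed to remove the effect of parity goes back to Karlin and McGregor \cite{KM59}. For ratio limits of more general chains we refer to \cite{Ke95}, \cite{Or61}, and \cite{Pa67}.

Let $Q_n$ be the orthogonal polynomials of the chain, $\psi$ their orthogonality measure, and $\eta=\max\supp\psi$. Two quantities compare the ends $\pm\eta$ of the spectrum:
\begin{align}\label{DefCD}
C_n=\frac{\int_{x<0}|x|^n\,d\psi(x)}{\int_{x>0}x^n\,d\psi(x)},\qquad
D=\lim_{n\to\infty}\frac{|Q_n(-\eta)|}{Q_n(\eta)}\in[1,\infty].
\end{align}
The strong ratio limit property is equivalent to $C_n\to0$. Van Doorn and Schrijner \cite{vDS95} proved that $D=\infty$ implies $C_n\to0$, and conjectured the converse. Van Doorn \cite{vD18a}, \cite{vD18b} later expressed the condition $D=\infty$ through the transition probabilities and related it to asymptotic aperiodicity. Van Doorn and Szwarc \cite{vDSz19} proposed the stronger statement that $C_n$ can only converge to $D^{-2}$ (they write this number in terms of Christoffel functions, see Remark \ref{RemChristoffel}). They proved it under regularity conditions which include power-like behavior of $\psi$ at $\pm\eta$, using \cite{DT18}. To our knowledge nothing was known in general.

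We show that both conjectures are false, and we determine exactly which lower bounds on the return probabilities make them true. If
\begin{align}\label{IntroSeries}
\sum_{n\geq2}\frac{\log n}{n\,\big|\log\big(\eta^{-2n}P_{00}(2n)\big)\big|}=\infty,
\end{align}
then $\limsup_n C_n=D^{-2}$, so both conjectures hold (Theorem \ref{ThmMain}). No regularity of $\psi$ or of the coefficients is needed. For instance, it suffices that $\eta^{-2n}P_{00}(2n)\geq e^{-\beta\log^2n}$ for some $\beta$ and infinitely many $n$. Conversely, let $\Phi$ be any positive nondecreasing function with $\sum_n\log n/(n\Phi(n))<\infty$. Then there is a chain with $\eta=1$, $p_j,q_j\to1/2$, and $P_{00}(2n)\geq e^{-\Phi(n)}$ for large $n$, such that $D<\infty$ and yet $C_n\to0$ (Theorem \ref{ThmSharp}).

Our approach comes from the work of Piorkowski and Stanfill \cite{PS24} on Sturm--Liouville operators. They construct solutions by a Born series and show in \cite[Thm.~4.2]{PS24} that three properties of an endpoint are equivalent: solutions for different spectral parameters are asymptotically proportional; the product of a principal and a nonprincipal solution is integrable; the resolvent is trace class. We apply this principle with the holding probabilities as the weight. The first two properties then become the condition $D<\infty$ and van Doorn's series. The third one is what we add to the problem. It provides a measure $\nu$ on the spectrum with $\int\lambda^{-1}d\nu(\lambda)<\infty$, and we show that $\nu$ controls the first Born correction to the heat kernel at large times (Proposition \ref{PropBorn}). Chains for which an analog of the regularization index of \cite{PS24} is finite always satisfy \eqref{IntroSeries}.

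The proof compares two heat kernels which differ by a small potential. For elliptic operators, Fraas, Krej\v{c}i\v{r}\'ik, and Pinchover \cite{FKP10} conjectured that two subcritical operators which agree outside a compact set have comparable heat kernels. See also \cite{Pi13}, and \cite{GP20} for positive results and for the formulation in which both operators have generalized principal eigenvalue zero. We disprove this in every dimension and give a necessary and sufficient condition which involves the heat kernel at a single point (Theorems \ref{ThmManifold} and \ref{ThmFKP}).

Several ingredients have earlier sources. The Born series for strings and its use in estimating spectral measures appear in Kotani \cite{Ko13}. Comparing a function with its convolution square is the basic device in the theory of subexponential distributions \cite{CNW73}, \cite{Kl90}. Constructions in which different regions dominate on different time scales were used against other ratio limit statements by Kesten \cite{Ke95} and Kozma \cite{Ko14}.

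\medskip

The sections are arranged as follows.
\begin{itemize}[leftmargin=*]
\item In Section \ref{SectTrace} we normalize the chain and state our hypotheses.
\item In Section \ref{SectBorn} we use the Born series to identify $D<\infty$ with a trace class condition (Theorem \ref{TFAE}).
\item In Section \ref{SectHeat} we pass to continuous time and prove the main estimate, Proposition \ref{PropBorn}.
\item In Section \ref{SectMain} we prove both conjectures under \eqref{IntroSeries}.
\item In Section \ref{SectSharp} we construct the counterexamples.
\item In Section \ref{SectManifold} we treat Schr\"odinger operators on manifolds.
\item In Section \ref{SectExamples} we give examples on both sides of the threshold.
\end{itemize}
We write $f\lesssim g$ if $f$ is at most a constant multiple of $g$, and $f\asymp g$ if also $g\lesssim f$.

\section{A trace class summability condition}\label{SectTrace}

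We work with irreducible aperiodic chains and allow killing.

\begin{hypothesis}\label{HypoChain}
Let $P=(P_{ij})_{i,j\in\N_0}$ be tridiagonal with
\begin{align*}
P_{j,j+1}=p_j>0,\qquad P_{j+1,j}=q_{j+1}>0,\qquad P_{jj}=r_j\geq0,
\end{align*}
and put $q_0=0$. Assume that $p_j+q_j+r_j\leq1$ for all $j$ and that $r_j>0$ for some $j$.
\end{hypothesis}

Define $\pi_0=1$ and $\pi_{j+1}q_{j+1}=\pi_jp_j=:c_j$, and set $c_{-1}=0$. Then $P$ is a bounded self-adjoint operator in $\ell^2(\pi)$. The polynomials $Q_n$ are given by $Q_0=1$ and
\begin{align}\label{Recurrence}
xQ_n(x)=q_nQ_{n-1}(x)+r_nQ_n(x)+p_nQ_{n+1}(x).
\end{align}
If $\psi$ is the spectral measure of the vector $\delta_0$, the entries of $P^n$ are \cite{KM59}
\begin{align}\label{KM}
P_{ij}(n)=\pi_j\int x^nQ_i(x)Q_j(x)\,d\psi(x).
\end{align}
As $P$ has nonnegative entries, $\supp\psi\subseteq[-\eta,\eta]$. The zeros of $Q_n$ lie below $\eta$, so $Q_n(\eta)>0$.

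By \eqref{Recurrence}, the matrix with entries $P_{ij}Q_j(\eta)/(\eta Q_i(\eta))$ is stochastic. Its polynomials are $Q_n(\eta x)/Q_n(\eta)$, its measure is a dilation of $\psi$, and its return probabilities are $\eta^{-n}P_{00}(n)$. Passing to this matrix affects neither \eqref{DefCD}, nor \eqref{IntroSeries}, nor the strong ratio limit property. Hence the following is no restriction.

\begin{hypothesis}\label{HypoNorm}
In addition to Hypothesis \ref{HypoChain}, assume that $p_j+q_j+r_j=1$ for all $j$ and that $\eta=1$.
\end{hypothesis}

Under this hypothesis $Q_n(1)=1$. Write $m_n^\pm=\int_{\pm x>0}|x|^nd\psi$, so that $C_n=m_n^-/m_n^+$. The next lemma is known (see \cite{vDS95}), and we include the short proof.

\begin{lemma}\label{LemSRLP}
Assume Hypothesis \ref{HypoNorm}. Then $C_n$ is bounded, and for every polynomial $g$,
\begin{align}\label{TwoEnds}
\int x^ng(x)\,d\psi(x)=m_n^+\big[g(1)+(-1)^nC_n\,g(-1)+o(1)\big],\qquad n\to\infty.
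\end{align}
The strong ratio limit property holds if and only if $C_n\to0$.
\end{lemma}
\begin{proof}
Since $1\in\supp\psi$, we have $(m_n^+)^{1/n}\to1$. So for each $\delta>0$ the measure $|x|^nd\psi$ gives mass $o(m_n^+)$ to $[-1+\delta,1-\delta]$. In particular $m_{n+1}^+/m_n^+\to1$, and $m_{n+1}^-\leq m_n^-$ gives $C_{n+1}\leq(1+o(1))C_n$. For odd $n$ we have $C_n\leq1$ because $P_{00}(n)\geq0$. Thus $C_n$ is bounded, and \eqref{TwoEnds} follows.

If $C_n\to0$, then $P_{ij}(n)/P_{00}(n)\to\pi_j$ by \eqref{KM} and \eqref{TwoEnds}. Conversely, the strong ratio limit property implies that
\begin{align*}
\frac{P_{00}(n+1)}{P_{00}(n)}=r_0+p_0\frac{P_{10}(n)}{P_{00}(n)}
\end{align*}
converges. The limit is $1$, because $P_{00}(2n+2)/P_{00}(2n)\to1$ by \eqref{TwoEnds}. Now \eqref{TwoEnds} with $g(x)=x$ yields $(1-C_{2n})/(1+C_{2n})\to1$. Hence $C_{2n}\to0$, and then also $C_{2n+1}\to0$.
\end{proof}

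Let $H=I-P$, so that
\begin{align}\label{DefH}
(Hf)_n=\frac1{\pi_n}\big[c_{n-1}(f_n-f_{n-1})-c_n(f_{n+1}-f_n)\big].
\end{align}
This is a discrete Sturm--Liouville operator with $\inf\spec H=0$. Put
\begin{align*}
u_j=\sum_{m\geq j}\frac1{c_m}\in(0,\infty],\qquad V_j=2r_j.
\end{align*}
The chain is transient if and only if $u_0<\infty$. In that case $u$ is the principal solution of $Hf=0$ at infinity, and the constant $1$ is a nonprincipal one. The counterpart of the integrability condition of \cite{PS24}, with weight $\pi V$, is therefore the following (with $0\cdot\infty=0$).

\begin{hypothesis}\label{HypoTrace}
In addition to Hypothesis \ref{HypoNorm}, assume that
\begin{align*}
\Sigma:=\sum_{j\geq0}u_j\pi_jV_j<\infty.
\end{align*}
\end{hypothesis}

Our last hypothesis is \eqref{IntroSeries}. Note that $P_{00}(2n)=\int x^{2n}d\psi$ is nonincreasing, and less than $1$ for $n\geq1$.

\begin{hypothesis}\label{HypoDecay}
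In addition to Hypothesis \ref{HypoNorm}, assume that
\begin{align*}
\sum_{n\geq2}\frac{\log n}{n\,|\log P_{00}(2n)|}=\infty.
\end{align*}
\end{hypothesis}

\section{Properties of the Born series}\label{SectBorn}

For a real sequence $w$, let $\varphi^w$ be the solution of $(H+w)\varphi=0$ with $\varphi_0=1$. Summing \eqref{DefH} twice gives
\begin{align}\label{Volterra}
\varphi^w_n=1+\sum_{j<n}\bigg(\sum_{m=j}^{n-1}\frac1{c_m}\bigg)\pi_jw_j\varphi_j^w,
\end{align}
and iterating this equation produces the Born series. The next lemma parallels \cite[Lem.~3.2]{PS24}.

\begin{lemma}\label{LemBorn}
Assume Hypothesis \ref{HypoChain} and that $P$ is stochastic. Then
\begin{align}\label{BornBound}
|\varphi_n^w|\leq\exp\bigg(\sum_{j<n}u_j\pi_j|w_j|\bigg).
\end{align}
If $w\geq0$, then $\varphi^w$ is nondecreasing and $\lim_n\varphi_n^w\geq1+\sum_ju_j\pi_jw_j$.
\end{lemma}
\begin{proof}
The inner sum in \eqref{Volterra} is at most $u_j$, so induction gives $|\varphi_n^w|\leq\prod_{j<n}(1+u_j\pi_j|w_j|)$. If $w\geq0$, then \eqref{Volterra} shows that $\varphi^w\geq1$ and that $\varphi^w$ is nondecreasing. The last claim follows by monotone convergence.
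\end{proof}

Two choices of $w$ will be used. For $w=-\lambda$ we get $\varphi_n^w=Q_n(1-\lambda)$. For $w=V$, let $U$ be multiplication by $(-1)^n$. Then
\begin{align}\label{Parity}
U(I+P)U=H+V,\qquad\text{and hence}\qquad\varphi_n^V=(-1)^nQ_n(-1).
\end{align}
In particular $\varphi_n^V$ increases to $D$.

Let $X_t$ be the continuous time chain with generator $-H$, and let $k(t,i,j)=(e^{-tH})_{ij}/\pi_j$ be its symmetric heat kernel. If $\sigma$ is the image of $\psi$ under $x\mapsto\lambda=1-x$, then
\begin{align}\label{HeatSpectral}
k(t,i,j)=\int e^{-t\lambda}Q_i(1-\lambda)Q_j(1-\lambda)\,d\sigma(\lambda).
\end{align}
We recall the standard formulas
\begin{align}\label{Green}
\int_0^\infty k(t,0,j)\,dt=\int_0^\infty k(t,j,j)\,dt=u_j,\qquad
\mathbb P_j(X\text{ hits }0)=\frac{u_j}{u_0},
\end{align}
the last one for transient chains. Define
\begin{align*}
d\sigma_j(\lambda)=Q_j(1-\lambda)^2d\sigma(\lambda),\qquad \nu=\sum_{j\geq0}\pi_jV_j\,\sigma_j.
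\end{align*}
Thus $\nu(\,\cdot\,)=\tr\big(V^{1/2}E_H(\,\cdot\,)V^{1/2}\big)$, where $E_H$ is the spectral resolution of $H$.

\begin{theorem}\label{TFAE}
Assume Hypothesis \ref{HypoNorm}. Then the following are equivalent:
\begin{enumerate}
\item $D<\infty$;
\item Hypothesis \ref{HypoTrace};
\item $V^{1/2}(H+\eps)^{-1}V^{1/2}$ is bounded in trace norm as $\eps\downarrow0$.
\end{enumerate}
Moreover, $1+\Sigma\leq D\leq e^\Sigma$ and
\begin{align}\label{TraceFormula}
\Sigma=\int\frac{d\nu(\lambda)}{\lambda}.
\end{align}
\end{theorem}
\begin{proof}
The bounds on $D$ follow from Lemma \ref{LemBorn} and \eqref{Parity}. By \eqref{HeatSpectral} and \eqref{Green} we have $\int\lambda^{-1}d\sigma_j=u_j$, which gives \eqref{TraceFormula}. The trace norm in $(iii)$ equals $\int(\lambda+\eps)^{-1}d\nu$, which increases to $\Sigma$.
\end{proof}

The equivalence of $(i)$ and $(ii)$ is due to van Doorn \cite{vD18a}, \cite{vD18b}. Note that $\Sigma/2$ is the expected number of steps at which the chain, started at $0$, holds. The next corollary contains the implication proved in \cite{vDS95}.

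\begin{corollary}\label{CorUpper}
Assume Hypothesis \ref{HypoNorm}. Then $\limsup_nC_n\leq D^{-2}$.
\end{corollary}
\begin{proof}
Suppose $C_n\to\chi$ along a sequence of integers of the same parity. Given $i$, choose $j\in\{i,i+1\}$ so that $i+j+n$ is odd. By \eqref{KM}, \eqref{TwoEnds}, and \eqref{Parity},
\begin{align*}
0\leq\frac{P_{ij}(n)}{\pi_jm_n^+}\to1-\chi\,\varphi_i^V\varphi_j^V.
\end{align*}
Now let $i\to\infty$.
\end{proof}

\begin{remark}\label{RemChristoffel}
The Christoffel functions $\rho_n(x)=1/\sum_{j<n}\pi_jQ_j(x)^2$ satisfy $\rho_n(-1)/\rho_n(1)\to D^{-2}$. If $\sum_j\pi_j=\infty$, this follows from $\varphi_j^V\to D$. Otherwise the chain is recurrent, so $D=\infty$. Also $\varphi^V\notin\ell^2(\pi)$, since $H+V$ has a strictly positive quadratic form. Hence the ratio tends to $0$.
\end{remark}

\section{Properties of the heat kernel}\label{SectHeat}

Let $k_V(t,i,j)$ be the kernel of $e^{-t(H+V)}$, so that $0\leq k_V\leq k$ by the Feynman--Kac formula. We abbreviate $k(t)=k(t,0,0)$ and $k_V(t)=k_V(t,0,0)$. By \eqref{Parity},
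\begin{align}\label{kkV}
k(t)=\int e^{-t(1-x)}d\psi(x),\qquad k_V(t)=\int e^{-t(1+x)}d\psi(x).
\end{align}
Put $K(t)=-\log k(t)$ and $\gamma(t)=K'(t)$. Then $K(0)=0$, the function $K$ is smooth and strictly concave, and $\gamma$ decreases to $\inf\supp\sigma=0$. In particular $K(t)/t\to0$. The probability measures $e^{-t\lambda}d\sigma/k(t)$ concentrate at $0$, so \eqref{HeatSpectral} gives
\begin{align}\label{ContRatio}
\lim_{t\to\infty}\frac{k(t-s,i,j)}{k(t)}=1,\qquad s\geq0,\quad i,j\in\N_0.
\end{align}
We first relate $C_n$ to $k_V/k$.

\begin{lemma}\label{LemCompare}
Assume Hypothesis \ref{HypoNorm}. Then the following hold:
\begin{enumerate}
\item $\limsup_{t\to\infty}k_V(t)/k(t)\leq\limsup_{n\to\infty}C_n$;
\item $k(n)\geq P_{00}(2n)/3$ for all large $n$;
\item if $K(t)=o(t^{1/3})$, then $m_n^+/k(n)\to1$ and $C_n=k_V(n)/k(n)+o(1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
$(i)$ Expanding the exponentials in \eqref{kkV} gives
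\begin{align*}
k(t)\geq e^{-t}\sum_{n\geq0}\frac{t^n}{n!}m_n^+,\qquad k_V(t)\leq e^{-t}+e^{-t}\sum_{n\geq0}\frac{t^n}{n!}m_n^-.
\end{align*}
If $C_n\leq\chi$ for $n\geq n_0$, then $k_V(t)\leq\chi k(t)+O(t^{n_0}e^{-t})$. The error is $o(k(t))$.

$(ii)$ We have $k(n)=\mathbb E\,P_{00}(Z)$, where $Z$ is Poisson with mean $n$. The probability that $Z$ is even and at most $2n$ tends to $1/2$, and on this event $P_{00}(Z)\geq P_{00}(2n)$.

$(iii)$ For $1-|x|\leq n^{-2/3}$ we have $|x|^n=(1+O(n^{-1/3}))e^{-n(1-|x|)}$. All other contributions to $m_n^\pm$, $k(n)$, and $k_V(n)$ are $O(e^{-n^{1/3}})=o(k(n))$.
\end{proof}

The first Born correction to $k(t)$ is $-N(t)k(t)$, where
\begin{align*}
N(t)=\frac1{k(t)}\int_0^tb(s,t)\,ds,\qquad b(s,t)=\sum_{j\geq0}\pi_jV_j\,k(s,0,j)\,k(t-s,0,j).
\end{align*}
In probabilistic terms, $N(t)$ is the mean of $\int_0^tV(X_s)ds$ given $X_0=X_t=0$. The following estimate is the main step of the paper.

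\begin{proposition}\label{PropBorn}
Assume Hypothesis \ref{HypoTrace}. Then
\begin{align}\label{BornEstimate}
N(t)\leq2\Sigma+2t\,\nu\big([0,2\gamma(t/2)]\big)+o(1),\qquad t\to\infty.
\end{align}
\end{proposition}
\begin{proof}
Fix $j$, write $k_j(t)=k(t,j,j)$, and let $*$ denote convolution in time. Let $f_j$ be the law of the first passage time from $0$ to $j$, and $F_j=f_j*f_j$. The strong Markov property gives $k(\,\cdot\,,0,j)=f_j*k_j$ and $k\geq f_j*k(\,\cdot\,,j,0)$. By the symmetry of the kernel,
\begin{align}\label{Factor}
k(\,\cdot\,,0,j)*k(\,\cdot\,,0,j)=F_j*k_j*k_j,\qquad F_j*k_j\leq k.
\end{align}

Fix $\Lambda>0$, put $\Gamma=2\gamma(t/2)$, and let $t$ be so large that $\Gamma<\Lambda$ and $K(t)<\Lambda t$. For $y>0$,
\begin{align*}
(k_j*k_j)(y)\leq2\iint_{\lambda'\leq\lambda}\bigg(\int_0^ye^{-\lambda s}e^{-\lambda'(y-s)}ds\bigg)d\sigma_j(\lambda')\,d\sigma_j(\lambda).
\end{align*}
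For $\lambda'\leq\lambda$ the inner integrand is nonincreasing in $s$. So the inner integral is at most $ye^{-\lambda'y}$, and also at most twice the integral over $(0,y/2)$. We use the first bound for $\lambda\leq\Gamma$ and the second for $\Gamma<\lambda\leq\Lambda$. Integrating over all $\lambda'$, we obtain
\begin{align*}
(k_j*k_j)(y)&\leq2\sigma_j([0,\Gamma])\,y\,k_j(y)+4\int_{(\Gamma,\Lambda]}\int_0^{y/2}e^{-\lambda s}k_j(y-s)\,ds\,d\sigma_j(\lambda)\\
&\quad+2\int_{(\Lambda,\infty)}\int_0^ye^{-\lambda s}k_j(y-s)\,ds\,d\sigma_j(\lambda).
\end{align*}
Convolve with $F_j$, evaluate at $t$, and use \eqref{Factor} together with $y\leq t$. After multiplying by $\pi_jV_j$ and summing over $j$, this yields
\begin{align*}
N(t)&\leq2t\,\nu([0,\Gamma])+4\int_{(\Gamma,\Lambda]}\int_0^{t/2}e^{-\lambda s}\frac{k(t-s)}{k(t)}\,ds\,d\nu(\lambda)\\
&\quad+2\int_{(\Lambda,\infty)}\int_0^te^{-\lambda s}\frac{k(t-s)}{k(t)}\,ds\,d\nu(\lambda).
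\end{align*}
By the concavity of $K$, the ratio $k(t-s)/k(t)$ is at most $e^{\Gamma s/2}$ for $s\leq t/2$, and at most $e^{sK(t)/t}$ for $s\leq t$. In view of \eqref{TraceFormula},
\begin{align*}
N(t)\leq2t\,\nu([0,\Gamma])+8\int_{[0,\Lambda]}\frac{d\nu(\lambda)}\lambda+\frac{2\Sigma}{1-K(t)/(\Lambda t)}.
\end{align*}
As $t\to\infty$ the last term tends to $2\Sigma$. By \eqref{TraceFormula} the middle term is arbitrarily small for small $\Lambda$.
\end{proof}

The term $2\Sigma$ in \eqref{BornEstimate} comes from the two ends of the time interval. When the remaining term is small, the higher Born corrections can be accounted for exactly.

\begin{corollary}\label{CorLower}
Assume Hypothesis \ref{HypoTrace}. If $t\,\nu([0,2\gamma(t/2)])\to0$ along a sequence $t\to\infty$, then $\liminf k_V(t)/k(t)\geq D^{-2}$ along this sequence.
\end{corollary}
\begin{proof}
Fix $S>0$ and put $g_j=k_V(S,0,j)$. The sequence $\varphi^V$ is bounded by $D$ and is annihilated by $H+V$, which is a bounded operator on $\ell^\infty$. Hence $\sum_j\pi_jg_j\varphi_j^V=\varphi_0^V=1$, and so $\sum_j\pi_jg_j\geq1/D$.

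For $t>2S$ we have $k_V(t)=\sum_{i,j}\pi_i\pi_jg_ig_j\,k_V(t-2S,i,j)$. Apply Duhamel's formula to the last factor, and use $k_V\leq k$ in the error term. This gives
\begin{align}\label{Duhamel}
k_V(t)\geq\sum_{i,j}\pi_i\pi_jg_ig_j\,k(t-2S,i,j)-\int_S^{t-S}b(s,t)\,ds.
\end{align}
We divide by $k(t)$. By \eqref{ContRatio} and Fatou's lemma, the lower limit of the first term is at least $D^{-2}$. For the same reason,
\begin{align*}
\liminf_{t\to\infty}\frac1{k(t)}\int_0^Sb(s,t)\,ds\geq\sum_j\pi_jV_j\int_0^Sk(s,0,j)\,ds=:\Sigma_S.
\end{align*}
Since $b(s,t)=b(t-s,t)$, Proposition \ref{PropBorn} bounds the upper limit of the normalized integral in \eqref{Duhamel}, along our sequence, by $2\Sigma-2\Sigma_S$. Finally, $\Sigma_S\to\Sigma$ as $S\to\infty$ by \eqref{Green}.
\end{proof}

\section{The ratio limit theorem}\label{SectMain}

It remains to find times to which Corollary \ref{CorLower} applies.

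\begin{lemma}\label{LemTimes}
Assume Hypotheses \ref{HypoTrace} and \ref{HypoDecay}. Then
\begin{align*}
\liminf_{t\to\infty}t\,\nu\big([0,2\gamma(t)]\big)=0.
\end{align*}
\end{lemma}
\begin{proof}
Suppose instead that $\nu([0,2\gamma(t)])\geq\delta/t$ for some $\delta>0$ and all $t\geq t_0$. By \eqref{TraceFormula} and the substitution $\lambda=2\gamma(t)$,
\begin{align*}
\Sigma=\int_0^\infty\nu([0,\lambda])\frac{d\lambda}{\lambda^2}\geq\frac\delta2\int_{t_0}^\infty\frac1t\,d\bigg(\frac1{\gamma(t)}\bigg).
\end{align*}
Fubini's theorem then gives
\begin{align}\label{Dini}
\int_{t_0}^\infty\frac{dt}{t^2\gamma(t)}=\frac1{t_0\gamma(t_0)}+\int_{t_0}^\infty\frac1t\,d\bigg(\frac1{\gamma(t)}\bigg)<\infty.
\end{align}
With $G(s)=K(e^s)$, this says that $\int^\infty ds/G'(s)<\infty$. As $G$ is positive and increasing, the Cauchy--Schwarz inequality yields
\begin{align*}
\int_{2^{m-1}}^{2^m}\frac{ds}{G'(s)}\geq\frac{4^{m-1}}{G(2^m)}\geq\frac16\int_{2^m}^{2^{m+1}}\frac{s\,ds}{G(s)}.
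\end{align*}
Summing over $m$, we find $\int^\infty\frac{\log t}{tK(t)}dt<\infty$. By Lemma \ref{LemCompare} $(ii)$, we have $K(t)\lesssim|\log P_{00}(2n)|$ for $n-1\leq t\leq n$. This contradicts Hypothesis \ref{HypoDecay}.
\end{proof}

\begin{theorem}\label{ThmMain}
Assume Hypothesis \ref{HypoChain} and \eqref{IntroSeries}. Then
\begin{align*}
\limsup_{n\to\infty}C_n=D^{-2}.\end{align*}
In particular, the strong ratio limit property holds if and only if $D=\infty$, and $C_n$ can only converge to $D^{-2}$.
\end{theorem}
\begin{proof}
We may assume Hypothesis \ref{HypoNorm}. Corollary \ref{CorUpper} gives the upper bound and settles the case $D=\infty$. If $D<\infty$, then Hypothesis \ref{HypoTrace} holds by Theorem \ref{TFAE}. Lemma \ref{LemTimes} and Corollary \ref{CorLower} give $\limsup_tk_V(t)/k(t)\geq D^{-2}$, and Lemma \ref{LemCompare} $(i)$ gives the lower bound. The last statement follows from Lemma \ref{LemSRLP}.
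\end{proof}

The regularization index of \cite{PS24} records how many terms of a Born series are singular. Its natural analog at the bottom of the spectrum is the least $\ell\in\N_0$ with $\sum_nn^\ell P_{00}(2n)=\infty$, which we call the \emph{index} of the normalized chain. It is infinite if no such $\ell$ exists.

\begin{corollary}\label{CorIndex}
Assume Hypothesis \ref{HypoNorm}. The conclusions of Theorem \ref{ThmMain} hold in each of the following cases:
\begin{enumerate}
\item the index is finite;
\item $P_{00}(2n)\geq e^{-\beta\log^2n}$ for some $\beta>0$ and infinitely many $n$;
\item $\displaystyle\sum_{n\geq2}\frac{\log n}{n\log(\pi_0+\dots+\pi_n)}=\infty$.
\end{enumerate}
\end{corollary}
\begin{proof}
In case $(i)$ we have $P_{00}(2n)\geq n^{-\ell-2}$ infinitely often, so $(ii)$ holds. For each large $n$ as in $(ii)$, the terms with indices between $\sqrt n$ and $n$ contribute at least $1/(4\beta)$ to the series in Hypothesis \ref{HypoDecay}. Hence this series diverges. Case $(iii)$ follows from the Cauchy--Schwarz inequality, which for every stochastic $P$ gives
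\begin{equation}\label{Volume}
P_{00}(2n)=\sum_{j\leq n}\frac{P_{0j}(n)^2}{\pi_j}\geq\frac1{\pi_0+\dots+\pi_n}.
\end{equation}
\end{proof}

Under a doubling condition there is no need to pass to a subsequence.

\begin{corollary}\label{CorDoubling}
Assume Hypothesis \ref{HypoNorm} and $P_{00}(2n)\lesssim P_{00}(4n)$. Then $C_n\to D^{-2}$.
\end{corollary}
\begin{proof}
By Corollary \ref{CorUpper} we may assume $D<\infty$. The doubling condition bounds $P_{00}(2n)$ from below by a power of $n$. So Lemma \ref{LemCompare} $(ii)$ and $(iii)$ apply and give $k(2n)\asymp P_{00}(2n)$. Therefore $t\gamma(t)\leq2(K(t)-K(t/2))$ is bounded. By \eqref{TraceFormula}, $\nu([0,\lambda])=o(\lambda)$ as $\lambda\to0$. Hence Corollary \ref{CorLower} applies to every sequence $t\to\infty$, and Lemma \ref{LemCompare} $(iii)$ gives $\liminf_nC_n\geq D^{-2}$.
\end{proof}

\section{Failure beyond the threshold}\label{SectSharp}

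We now build chains which alternate between intervals without drift and intervals with outward drift. A chain conditioned to return at a late time stays in one of the former much longer than a free chain would. It then holds many times, even if $\Sigma$ is small.

Let $(\Delta_j)_{j\geq1}$ be positive and nondecreasing, let $(\eps_j)_{j\geq1}$ be nonincreasing with values in $(0,1]$, and assume
\begin{align}\label{Parameters}
\frac{\Delta_j}{j}\to\infty,\qquad\Delta_j=O(j^2),\qquad\sum_j\eps_j<\infty,\qquad\eps_j\Delta_{j-1}\to\infty.
\end{align}
Put $B_j=\sum_{i<j}\Delta_i$ and $I_j=[2^j,2^{j+1})$ for $j\geq1$. Define
\begin{align*}
r_n=\eps_j4^{-j}\quad\text{for }n\in I_j,\qquad\log c_n=B_j\quad\text{for }2^j\leq n\leq3\cdot2^{j-1}.
\end{align*}
Between $3\cdot2^{j-1}$ and $2^{j+1}$, let $\log c_n$ increase linearly from $B_j$ to $B_{j+1}$. Finally set $r_0=r_1=r_2$, $c_{-1}=0$, $c_0=1-r_0$, $c_1=1$, and
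\begin{align}\label{Chain}
\pi_n=\frac{c_{n-1}+c_n}{1-r_n},\qquad p_n=\frac{c_n}{\pi_n},\qquad q_n=\frac{c_{n-1}}{\pi_n}.
\end{align}
This chain is stochastic and satisfies Hypothesis \ref{HypoChain}. Also $p_n,q_n\to1/2$, since $\Delta_j2^{-j}\to0$.

\begin{proposition}\label{PropExample}
The chain \eqref{Chain} satisfies Hypothesis \ref{HypoTrace} and has the strong ratio limit property. For all large $j$ and $n\leq4^j$ one has $P_{00}(2n)\geq e^{-2B_j}$.
\end{proposition}
\begin{proof}
The sequence $c_n$ is nondecreasing and $\pi_n\asymp c_n$. For $n\in I_j$ we have $c_n\leq e^{B_{j+1}}$. Since $\Delta_i\to\infty$, it follows that
\begin{align}\label{uBound}
u_n\leq\frac{2^j}{c_n}+\sum_{i>j}2^ie^{-B_i}\lesssim\frac{2^j}{c_n},\qquad n\in I_j.
\end{align}
Thus $\sum_{n\in I_j}\pi_nu_n\lesssim4^j$ and $\Sigma\lesssim\sum_j\eps_j<\infty$. Moreover, \eqref{BornBound} with $w=-\lambda$ gives
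\begin{align}\label{QBound}
\log|Q_n(1-\lambda)|\lesssim4^j\lambda,\qquad n\in I_j,\quad\lambda\geq0.
\end{align}

Next we bound $\sigma$ from below. For $j\geq2$, let $g$ be the tent function which is supported in $[2^j,3\cdot2^{j-1}]$, vanishes at its endpoints, and has norm $1$ in $\ell^2(\pi)$. As $c_n$ is constant on this interval,
\begin{align*}
\langle g,Hg\rangle=\sum_nc_n(g_{n+1}-g_n)^2\leq A4^{-j}
\end{align*}
with a constant $A$ independent of $j$. The spectral measure of $g$ is $\hat g^2d\sigma$, where $\hat g(\lambda)=\sum_n\pi_ng_nQ_n(1-\lambda)$. By Markov's inequality it gives mass at least $1/2$ to $[0,2A4^{-j}]$. On this interval, \eqref{QBound} and the Cauchy--Schwarz inequality give $\hat g^2\lesssim2^je^{B_j}$. Hence
\begin{align}\label{SigmaLower}
\sigma\big([0,2A4^{-j}]\big)\gtrsim2^{-j}e^{-B_j},\qquad k(t)\gtrsim2^{-j}e^{-B_j-2A4^{-j}t}.
\end{align}
This shows that $\eta=1$, so Hypothesis \ref{HypoTrace} holds. It also gives $P_{00}(2n)\gtrsim2^{-j}e^{-B_j}$ for large $j$ and $n\leq4^j$. The stated bound follows because $B_j/j\to\infty$. Since $B_j=O(j^3)$, we also get $K(t)=O(\log^3t)$.

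Now we bound $k_V$ from above. On $[0,2^{j+1})$ we have $V\geq2\eps_j4^{-j}$. By \eqref{Green} and \eqref{uBound}, the probability of reaching $2^{j+1}$ and later returning to $0$ is $O(2^je^{-B_{j+1}})$. The Feynman--Kac formula therefore gives
\begin{align*}
k_V(t)\leq e^{-2\eps_j4^{-j}t}k(t)+O\big(2^je^{-B_{j+1}}\big).
\end{align*}
Put $T_j=4^j\Delta_j/(4A)$. For $T_{j-1}\leq t\leq T_j$ we divide by $k(t)$ and use \eqref{SigmaLower} to obtain
\begin{align*}
\frac{k_V(t)}{k(t)}\leq e^{-\eps_j\Delta_{j-1}/(8A)}+O\big(4^je^{-\Delta_j/2}\big).
\end{align*}
Both terms tend to $0$ by \eqref{Parameters}, and the intervals $[T_{j-1},T_j]$ cover a half-line. So $k_V(t)/k(t)\to0$. Lemma \ref{LemCompare} $(iii)$ now gives $C_n\to0$, and Lemma \ref{LemSRLP} completes the proof.
\end{proof}

\begin{theorem}\label{ThmSharp}
Let $\Phi\colon\N\to(0,\infty)$ be nondecreasing with $\sum_n\frac{\log n}{n\Phi(n)}<\infty$. Then there is a chain satisfying Hypothesis \ref{HypoNorm} such that
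\begin{enumerate}
\item $p_n,q_n\to1/2$, and $P_{00}(2n)\geq e^{-\Phi(n)}$ for all large $n$;
\item $D<\infty$;
\item the strong ratio limit property holds, that is, $C_n\to0$.
\end{enumerate}
In particular, the conjectures of \cite{vDS95} and \cite{vDSz19} are false.
\end{theorem}
\begin{proof}
Let $\phi_m=\Phi(4^{2^m-1})$ for $m\geq0$. Grouping the terms with $4^{2^{m-1}-1}<n\leq4^{2^m-1}$ shows that $a_m=4^m/\phi_m$ is summable. Put
\begin{align*}
\beta_m=4\sum_{i\geq0}(2/3)^{|i-m|}a_i,\qquad\Delta_j=\frac{2^m}{\beta_m}\quad\text{for }2^m\leq j<2^{m+1}.
\end{align*}
Then $\beta_m$ is summable, $\beta_m\geq4a_m$, and $2/3\leq\beta_{m+1}/\beta_m\leq3/2$. It follows that $\Delta_j$ is nondecreasing, that $\sum_j1/\Delta_j=\sum_m\beta_m<\infty$, and that the first two conditions in \eqref{Parameters} hold. Furthermore,
\begin{align*}
2B_j\leq2j\Delta_j\leq\frac{4^{m+1}}{\beta_m}\leq\phi_m\leq\Phi(4^{j-1}),\qquad2^m\leq j<2^{m+1}.
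\end{align*}
Set $\Delta_0=\Delta_1$, and for $i\geq1$ choose $\delta_i>0$ with $\sum_{j\geq1}\min\{1/\Delta_{j-1},\delta_i\}\leq2^{-i}$. The sequence $\eps_j=\sum_{i\geq1}\min\{1/\Delta_{j-1},\delta_i\}$ is nonincreasing, has sum at most $1$, and satisfies $\eps_j\Delta_{j-1}\to\infty$. The theorem now follows from Proposition \ref{PropExample}, used for $4^{j-1}\leq n<4^j$, and from Theorem \ref{TFAE}.
\end{proof}

Combining Theorems \ref{ThmMain} and \ref{ThmSharp} gives the following dichotomy.

\begin{corollary}\label{CorDichotomy}
Let $\Phi\colon\N\to(0,\infty)$ be nondecreasing. Consider all chains satisfying Hypothesis \ref{HypoChain} and $\eta^{-2n}P_{00}(2n)\geq e^{-\Phi(n)}$ for large $n$. Within this class, the strong ratio limit property is equivalent to $D=\infty$ if and only if $\sum_n\frac{\log n}{n\Phi(n)}=\infty$.
\end{corollary}

\begin{remark}
Multiplying all $\eps_j$ by a small constant preserves \eqref{Parameters} and makes $\Sigma$ arbitrarily small. So a normalized chain can have the strong ratio limit property although, with probability arbitrarily close to $1$, it never holds.
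\end{remark}

We do not obtain a replacement for the criterion $D=\infty$ beyond the threshold.

\begin{problem}
Is there an explicit condition on $p_j,q_j,r_j$ which characterizes the strong ratio limit property when \eqref{IntroSeries} fails?
\end{problem}

\section{Connection with heat kernels on manifolds}\label{SectManifold}

The factorization \eqref{Factor} has a counterpart in which the point $j$ is replaced by a compact set. In this section $k$ and $V$ denote the continuous analogs of the objects above.

\begin{hypothesis}\label{HypoManifold}
Let $M$ be a connected noncompact Riemannian manifold and $o\in M$. Let $W\in C^\infty(M)$ be real-valued with $L=-\Delta+W\geq0$ on $C_c^\infty(M)$, and let $0\leq V\in C_c^\infty(M)$, $V\not\equiv0$.
\end{hypothesis}

Denote by $k$ and $k_V\leq k$ the minimal heat kernels of $L$ and $L+V$, extended by zero to $t\leq0$. Put $\kappa(t)=k(t,o,o)$ and $\kappa_V(t)=k_V(t,o,o)$. These functions are nonincreasing for $t>0$. So the local parabolic Harnack inequality gives, for every compact $Y\subset M$,
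\begin{align}\label{Harnack}
k(t,x,y)\asymp\kappa(t),\qquad k_V(t,x,y)\asymp\kappa_V(t),\qquad x,y\in Y,\quad t\geq1.
\end{align}

\begin{theorem}\label{ThmManifold}
Assume Hypothesis \ref{HypoManifold}. Then the following are equivalent:
\begin{enumerate}
\item $k_V\asymp k$ on $(0,\infty)\times M\times M$;
\item $\liminf_{t\to\infty}\kappa_V(t)/\kappa(t)>0$;
\item $\int_1^{t-1}\kappa(s)\kappa(t-s)\,ds\lesssim\kappa(t)$ for $t\geq2$.
\end{enumerate}
In particular, $(i)$ does not depend on the choice of $V$.
\end{theorem}
\begin{proof}
Clearly $(i)$ implies $(ii)$. If $(ii)$ holds, then Duhamel's formula and \eqref{Harnack} give
\begin{align*}
\kappa(t)\geq\int_1^{t-1}\int_Mk_V(s,o,z)V(z)k(t-s,z,o)\,dz\,ds\gtrsim\int_1^{t-1}\kappa(s)\kappa(t-s)\,ds,
\end{align*}
which is $(iii)$.

Assume $(iii)$ and consider the first Born term
\begin{align*}
k^{(1)}(t,x,y)=\int_0^t\int_Mk(s,x,z)V(z)k(t-s,z,y)\,dz\,ds.
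\end{align*}
Let $Y$ be a compact set with smooth boundary whose interior contains $\supp V$. By the semigroup law, the times $s\leq1$ and $s\geq t-1$ contribute at most $2\|V\|_\infty k(t,x,y)$ to $k^{(1)}$. For $x,y\in Y$, the remaining times contribute $O(k(t,x,y))$ by \eqref{Harnack} and $(iii)$. Hence $k^{(1)}\lesssim k$ on $(0,\infty)\times Y\times Y$.

For $x\in M$, let $\mu_x(ds,dw)$ be the joint law of the time and place at which Brownian motion from $x$ first enters $Y$, weighted by the Feynman--Kac factor of $W$. The strong Markov property gives
\begin{align*}
k(t,x,z)\geq\int k(t-s,w,z)\,\mu_x(ds,dw),
\end{align*}
with equality for $z\in\supp V$. Using the equality at both ends, and then the inequality at both ends, we find
\begin{align*}
k^{(1)}(t,x,y)&=\iint k^{(1)}(t-s-s',w,w')\,\mu_x(ds,dw)\,\mu_y(ds',dw')\\
&\lesssim\iint k(t-s-s',w,w')\,\mu_x(ds,dw)\,\mu_y(ds',dw')\leq k(t,x,y).
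\end{align*}
Jensen's inequality in the Feynman--Kac formula gives $k_V\geq k\exp(-k^{(1)}/k)$, and $(i)$ follows.
\end{proof}

\begin{theorem}\label{ThmFKP}
For every $d\geq1$ there is a smooth $W\geq0$ on $\R^d$, with $W\not\equiv0$ and $W\to0$ at infinity, such that
\begin{align*}
\liminf_{t\to\infty}\frac{k_V(t,0,0)}{k(t,0,0)}=0\qquad\text{for all }0\leq V\in C_c^\infty(\R^d),\ V\not\equiv0.
\end{align*}
The operators $L$ and $L+V$ are subcritical and have generalized principal eigenvalue zero. Hence the conjecture of \cite{FKP10} is false.
\end{theorem}
\begin{proof}
By Theorem \ref{ThmManifold} it suffices to treat one $V$. We construct smooth potentials $W_j$, $j\geq1$, with values in $[0,1]$, such that $W_j=2^{-j}$ near infinity and $\inf\spec(-\Delta+W_j)<2^{-j}$. The last condition holds as soon as $W_j$ vanishes on a sufficiently large ball, so $W_1$ exists.

Suppose $W_j$ is given. The bottom of the spectrum of $-\Delta+W_j$ is an isolated eigenvalue with a positive eigenfunction, and adding $V$ raises it strictly. Thus, for this potential, $\kappa_V(t)/\kappa(t)\to0$. Choose $t_j\geq j$ with $\kappa_V(t_j)/\kappa(t_j)<1/j$. The probability that a Brownian bridge of duration $t_j$ from $0$ to $0$ leaves $\{|x|\leq R\}$ tends to $0$ as $R\to\infty$. So there is $R_j$ such that the inequality persists for every potential with values in $[0,1]$ which equals $W_j$ on $\{|x|\leq R_j\}$. We may assume that $R_j\geq R_{j-1}+1$, with $R_0=0$, and that $W_j=2^{-j}$ for $|x|\geq R_j$. Let $W_{j+1}$ equal $W_j$ on $\{|x|\leq R_j\}$, take values in $[0,2^{-j}]$ elsewhere, vanish on a sufficiently large ball, and equal $2^{-j-1}$ near infinity.

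The $W_j$ stabilize on compact sets. Their limit $W$ is smooth, nonzero, tends to $0$ at infinity, and satisfies $\kappa_V(t_j)/\kappa(t_j)<1/j$ for all $j$. Both $L$ and $L+V$ have nonnegative nonzero potentials, so they are subcritical. Both potentials vanish at infinity, so the bottom of each spectrum is zero.
\end{proof}

\section{Examples}\label{SectExamples}

In the first two examples $P$ is stochastic, satisfies Hypothesis \ref{HypoChain}, and has $\sup_nr_n<1$. Then $\pi_n\asymp c_{n-1}+c_n$, with $c_n=c_0\prod_{j=1}^np_j/q_j$. No further regularity of $r_n$ is assumed.

\subsection{Chains of Bessel type}
Let $p_n/q_n=1+(2\alpha+1)/n+O(n^{-1-\delta})$ with $\alpha,\delta>0$. Then $\pi_n\asymp n^{2\alpha+1}$. By \eqref{Volume}, we have $\eta=1$ and the index is finite. Since $\pi_nu_n\asymp n$, the strong ratio limit property holds if and only if $\sum_nnr_n=\infty$. This mirrors the first moment condition for perturbed spherical Schr\"odinger operators discussed in \cite[Sect.~5]{PS24}.

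\subsection{Logarithmically stronger drift}
Suppose $p_n/q_n\leq1+O(n^{-1}\log n)$. Then $\log(\pi_0+\dots+\pi_n)=O(\log^2n)$, so $\eta=1$ and Corollary \ref{CorIndex} $(iii)$ applies. Thus the strong ratio limit property is equivalent to $\sum_nu_n\pi_nr_n=\infty$. If, more precisely, $p_n/q_n=1+\beta n^{-1}\log n+O(n^{-1-\delta})$ with $\beta,\delta>0$, then $\pi_nu_n\asymp n/\log n$ and the criterion reads $\sum_nnr_n/\log n=\infty$.

\subsection{An explicit counterexample}
For $\delta>0$, the sequences
\begin{align*}
\Delta_j=j\log^{1+2\delta}(j+2),\qquad\eps_j=\frac1{j\log^{1+\delta}(j+2)}
\end{align*}
satisfy \eqref{Parameters}. The resulting chain \eqref{Chain} has
\begin{align*}
1\leq\frac{p_n}{q_n}\leq1+O\bigg(\frac{\log n\,(\log\log n)^{1+2\delta}}{n}\bigg),\qquad\sum_nu_n\pi_nr_n<\infty,
\end{align*}
and it has the strong ratio limit property. So the drift bound in the previous example cannot be relaxed by a factor $(\log\log n)^{1+2\delta}$.

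\end{document}
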